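\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\Tmin}{{T_*}}
\newcommand{\Tmax}{{T^*}}
\newcommand{\out}{\mathcal{O}}
\newcommand{\gs}{\widetilde{\gamma}}
\newcommand{\gl}{\overline{\gamma}}
\newcommand{\ds}{\widetilde{d}}
\newcommand{\dl}{\overline{d}}

\begin{document}

\title{Proactive Resource Allocation: Deriving the Prediction Diversity Gain by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tadrous, Eryilmaz, and El Gamal showed that a wireless network which learns of its requests $T$ slots early multiplies the decay rate of its outage probability by at least $T+1$. This paper gives a simpler proof of their theorem, in both of its scaling regimes. The requests are numbered consecutively, and each one is booked in the slot of its window that agrees with its number modulo $T+1$. Under this {\bf cyclic booking} rule, the load of a slot is a rounded moving average of the arrivals. There is no queue to analyze, and neither Cram\'er's theorem nor Stirling's formula is needed. We then turn to random look-ahead times, where the classical interval criterion for deadline scheduling recovers the known results and also gives the exact gain under linear scaling. Finally, cyclic booking yields a short bound on the gain of secondary users for every $T$.
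\end{abstract}

\begin{IEEEkeywords}
Scheduling, diversity gain, predictive traffic, outage probability, round robin.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{W}{ireless} networks are provisioned for their busiest moments, and so much of their capacity lies idle at other times. When requests can be foreseen, part of a peak can be served before it occurs. El Gamal, Tadrous, and Eryilmaz \cite{ETE,TEE} measured this benefit by the \emph{diversity gain}, the rate at which the outage probability decays as the capacity grows. Their central result \cite[Theorem 2]{TEE} says that $T$ slots of look-ahead multiply this rate by at least $T+1$ when the traffic grows linearly with the capacity, and by exactly $T+1$ when it grows as a smaller power.

Three observations lead to a simpler proof.

\noindent $\bullet$ The theorem is about the \emph{best} policy, so its proof may use whichever policy is easiest to analyze. The proof in \cite{TEE} uses earliest deadline first (EDF). Under EDF the fate of a request depends on the backlog, which has to be traced back from the moment of outage.

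\noindent $\bullet$ The factor $T+1$ comes from \emph{averaging}. Suppose that each batch of requests could be cut into $T+1$ equal parts, one for each slot of its window. A slot would then overflow exactly when $T+1$ consecutive batches exceed $T+1$ times the capacity. Requests are indivisible, but dealing them out in rotation loses nothing at this threshold.

\noindent $\bullet$ The two scaling regimes can share one estimate, provided that it is made at finite capacity.

The paper develops these observations as follows.

\noindent $\bullet$ In Section \ref{sec:model}, we recall the model and the two scaling regimes.

\noindent $\bullet$ In Section \ref{sec:gain}, we define cyclic booking and prove the central result. Its entire proof is in Appendices \ref{app:load} and \ref{app:det}. We also reprove and sharpen the extension to random look-ahead times \cite[Theorem 3]{TEE}.

\noindent $\bullet$ In Section \ref{sec:qos}, we apply cyclic booking to a network with primary and secondary users.

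\noindent $\bullet$ In Section \ref{sec:conc}, we summarize the argument and its limits.

The simplest earlier proof known to us is the one in \cite{TEE}, sketched for polynomial scaling in \cite{ETE}. It reduces EDF to first-come-first-served and bounds the backlog preceding an outage. It then applies Cram\'er's theorem in one regime, and an optimized Chernoff bound and Stirling's formula in the other. Later work on prediction, such as \cite{HZCL,MTEW}, studies other measures of performance, including delay and service cost. Serving a divisible job evenly over its window is the average rate rule of \cite{YDS}, called exact scheduling in \cite{NFW}. Assigning customers cyclically is a standard device for queues with constant service times \cite{Iversen}. The interval criterion that we use for random look-ahead is classical \cite{Horn,BRH}, and a decay rate given by a minimum over interval lengths is familiar from many-sources asymptotics \cite{BD}.

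Our contribution is to see that a cyclic, integer version of the average rate rule already delivers the full prediction diversity theorem, so that the queueing argument can be replaced by counting one residue class. We keep the two events that \cite{TEE} compares with an outage: an excess of requests over $T+1$ slots, and a single oversized batch. Our tail estimate is the usual Chernoff bound for a Poisson variable, read directly from the exponential series. None of the cited results is used in the proofs.

\section{System Model}
\label{sec:model}
We work in the model of \cite{TEE}. Time is divided into slots $n=1,2,\dots$, and the network starts empty. At the start of slot $n$ it predicts $Q(n)$ new requests, where the $Q(n)$ are independent Poisson variables with mean $\lambda$. A request predicted in slot $n$ with look-ahead time $T$ has \textbf{window} $\{n,\dots,n+T\}$ and \textbf{deadline} $n+T$. It needs one unit of service in one slot of its window, and it expires at its deadline if it has not received it. At most $C$ requests can be served per slot, where $C\geq2$ is an integer. A policy chooses them using only the predictions made so far. The reactive network is the case $T=0$.

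\begin{definition}
\label{def:outage}
The outage event $\out_n$ occurs if some request expires in slot $n$. The outage probability of a policy is
\[
P(\out)\triangleq\limsup_{N\to\infty}\frac1N\sum_{n=1}^N P(\out_n),
\]
and $P^*$ is its infimum over all policies.
\end{definition}

When $P(\out_n)$ converges, $P(\out)$ is its steady-state value. The optimal \textbf{diversity gain} is defined in two regimes.
\begin{enumerate}
\item \emph{Linear Scaling:} $\lambda=\gl C$ with $0<\gl<1$, and
\[
\dl(\gl)\triangleq\lim_{C\to\infty}\frac{-\log P^*}{C}.
\]
\item \emph{Polynomial Scaling:} $\lambda=C^{\gs}$ with $0<\gs<1$, and
\[
\ds(\gs)\triangleq\lim_{C\to\infty}\frac{-\log P^*}{C\log C}.
\]
\end{enumerate}
The gain of a particular policy is defined with $P(\out)$ in place of $P^*$. Lower bounds on a gain are proved for the lower limit, so they do not presuppose that the limit exists. Throughout, we write
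\[
\rho\triangleq\lambda/C<1,\qquad h(x)\triangleq x-1-\log x.
\]
The function $h$ is positive and strictly decreasing on $(0,1)$.

\section{Diversity Gain Analysis}
\label{sec:gain}

\subsection{Deterministic Look-ahead Time}
Let every request have the same look-ahead time $T\geq0$. A window then consists of $T+1$ consecutive slots, so it contains exactly one slot from each residue class modulo $T+1$.

\begin{definition}[Cyclic Booking]
\label{def:booking}
Number the requests $1,2,3,\dots$ in order of prediction, ordering each batch arbitrarily. Book request $j$ in the slot $n$ of its window that satisfies
\[
n\equiv j \pmod{T+1}.
\]
Each slot serves the requests booked in it. If there are more than $C$, it serves $C$ of them, and the others are left to expire.
\end{definition}

For example, let $T=2$, $Q(1)=4$ and $Q(2)=3$. Requests $1$ to $4$ are booked in slots $1,2,3,1$, and requests $5$ to $7$ in slots $2,3,4$.

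\begin{lemma}
\label{lem:load}
For $n>T$, let $S(n)\triangleq Q(n-T)+\dots+Q(n)$. At most $\lceil S(n)/(T+1)\rceil$ requests are booked in slot $n$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:load}.
\end{proof}

\begin{theorem}
\label{th:det}
With deterministic look-ahead time $T$ and $m\triangleq C(T+1)$,
\begin{equation}
\label{eq:sandwich}
e^{-\lambda}\left(\frac{\lambda}{m+1}\right)^{m+1}\leq P^*\leq (T+1)\,e^{-m h(\rho)}.
\end{equation}
Consequently, the optimal diversity gain $d_{PD}$ satisfies
\begin{align}
\label{eq:lin}
\dl_{PD}(\gl)&\geq(T+1)(\gl-1-\log\gl), && 0<\gl<1,\\
\label{eq:poly}
\ds_{PD}(\gs)&=(T+1)(1-\gs), && 0<\gs<1.
\end{align}
\end{theorem}
\begin{proof}
See Appendix \ref{app:det}.
\end{proof}

Relations \eqref{eq:lin} and \eqref{eq:poly} are the full statement of \cite[Theorem 2]{TEE}. The proof bounds $P(\out_n)$ separately for every $n>2T$, so the averaging in Definition \ref{def:outage} plays no role in it.\footnote{In \cite{TEE}, an outage is also described as more than $C$ requests with deadline $n$ waiting at the start of slot $n$. That event implies $\out_n$, and it is implied by the event $Q(n-T)=m+1$ used in our converse. Theorem \ref{th:det} therefore holds under either description.}

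\subsection{Random Look-ahead Time}
Now let the look-ahead times be independent and identically distributed, independent of the $Q(n)$, with smallest possible value $\Tmin$ and largest possible value $\Tmax$. Their distribution does not depend on $C$. Let $F_k$ be the probability that a look-ahead time is at most $k$, and put
\[
G_\ell\triangleq F_0+\dots+F_{\ell-1},
\]
so that $0<G_\ell\leq\ell$ for $\ell>\Tmin$.

With windows of different lengths we return to EDF, which serves as many waiting requests as it can, in order of deadline. For $\ell\leq n$, let $W_\ell(n)$ be the number of requests whose whole window lies in $\{n-\ell+1,\dots,n\}$. The following is a form of the classical interval criterion \cite{Horn,BRH}.

\begin{lemma}
\label{lem:interval}
(a) Under any policy, $W_\ell(n)>C\ell$ forces an outage in one of the slots $n-\ell+1,\dots,n$.

(b) Under EDF, an outage in slot $n$ implies $W_\ell(n)>C\ell$ for some $\ell$ with $\Tmin<\ell\leq n$.
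\end{lemma}
\begin{proof}
See Appendix \ref{app:interval}.
\end{proof}

Because the interval may have any length, the two cases of \cite[Lemma 2]{TEE} become one. Moreover, the same events now appear in the necessary and in the sufficient condition, so the resulting bounds match.

\begin{theorem}
\label{th:random}
With random look-ahead times, the optimal diversity gain $d_{PR}$ exists in both regimes, is attained by EDF, and equals
\begin{align}
\label{eq:rlin}
\dl_{PR}(\gl)&=\min_{\ell>\Tmin}\ \ell\,h\!\left(\gl\,G_\ell/\ell\right),\\
\label{eq:rpoly}
\ds_{PR}(\gs)&=(\Tmin+1)(1-\gs).
\end{align}
\end{theorem}
\begin{proof}
See Appendix \ref{app:random}.
\end{proof}

This contains \cite[Theorem 3]{TEE}. Indeed, the terms of \eqref{eq:rlin} with $\ell\leq\Tmax$ are those defining the quantity $\overline{v}_*$ there, with $\ell=k+1$, and every later term is at least $(\Tmax+1)h(\gl)$.

For a deterministic look-ahead time we have $G_\ell=\ell-T$, and \eqref{eq:rlin} becomes
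\begin{equation}
\label{eq:exact}
\dl_{PD}(\gl)=\min_{\ell>T}\ \ell\,h\!\left(\gl\,(1-T/\ell)\right).
\end{equation}
This closes the gap between the two linear-regime bounds of \cite{TEE}, whose upper bound is the term $\ell=T+1$. It also shows that \eqref{eq:lin} is strict for every $T\geq1$.

\section{Heterogeneous QoS Requirements}
\label{sec:qos}
Lemma \ref{lem:load} also shows how much capacity is left for other traffic. Consider linear scaling with primary requests of rate $\gl^pC$, predicted $T$ slots ahead and scheduled by cyclic booking. In addition, slot $n$ receives $Q^s(n)$ secondary requests, where $Q^s(n)$ is Poisson with mean $\gl^sC$ and independent of the primary traffic, and $\gl^p+\gl^s<1$. Secondary requests must be served at once from the unused capacity. They do not affect the primary class, which keeps the guarantee \eqref{eq:lin}.

\begin{theorem}
\label{th:sec}
For every $y\geq1$, the diversity gain of the secondary class under this policy satisfies
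\[
\dl^s\geq(T+1)\left[\log y-\gl^p(y-1)\right]-\gl^s\left(y^{T+1}-1\right).
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:sec}.
\end{proof}

For $T=1$, the best $y$ is the positive root of $\gl^sy^2+\gl^py=1$. This gives the linear-regime bound that \cite[Theorem 6]{TEE} derives, for a different policy, by analyzing a Markov chain. For general $T$, the choice $y=1/\gl^p$ gives a bound that tends to $(T+1)h(\gl^p)$ as $\gl^s\to0$. By comparison, the secondary gain beside a reactive primary class is at most $h(\gl^p)$ \cite[Theorem 4]{TEE}.

\section{Conclusion and Discussion}
\label{sec:conc}
We have derived the prediction diversity theorem from three facts: consecutive integers are evenly spread among residue classes, a partial sum of the series for $e^m$ is at most $e^m$, and $k!\leq k^k$. Cyclic booking makes the role of the factor $T+1$ visible, since it is the number of batches that each slot averages.

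Cyclic booking attains the optimal gain under polynomial scaling. Under linear scaling it attains the bound \eqref{eq:lin}, and we use EDF to reach the larger value \eqref{eq:exact}. We have not treated the multicast results of \cite{TEE}. It would be interesting to find an equally simple rule for that setting, where one transmission can serve many requests.

\appendices

\section{Proof of Lemma \ref{lem:load}}
\label{app:load}
The requests whose window contains $n$ are the $S(n)$ requests predicted in slots $n-T,\dots,n$. They carry consecutive numbers, and those booked in slot $n$ are the ones numbered $n$ modulo $T+1$. Among $S(n)$ consecutive integers, at most $\lceil S(n)/(T+1)\rceil$ lie in one residue class.

\section{Proof of Theorem \ref{th:det}}
\label{app:det}
If $X$ is Poisson with mean $xm$, where $0<x<1$, then
\begin{equation}
\label{eq:tail}
P(X>m)=e^{-xm}\sum_{k>m}x^k\frac{m^k}{k!}\leq e^{-xm}x^me^m=e^{-mh(x)}.
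\end{equation}
Use cyclic booking, and let $n>2T$. A request expires in slot $n$ only if one of the $T+1$ slots $s$ of its window has more than $C$ bookings. By Lemma \ref{lem:load}, this requires $S(s)>m$. Since $S(s)$ is Poisson with mean $\rho m$, \eqref{eq:tail} gives the upper bound in \eqref{eq:sandwich}.

Under any policy, $Q(n-T)=m+1$ forces an outage in slot $n$, because the window of this batch has room for only $m$ requests. This event has probability $e^{-\lambda}\lambda^{m+1}/(m+1)!$, so $k!\leq k^k$ gives the lower bound in \eqref{eq:sandwich}.

For $\lambda=\gl C$ we have $\rho=\gl$, and the upper bound gives \eqref{eq:lin}. For $\lambda=C^{\gs}$, both bounds in \eqref{eq:sandwich} have logarithm $-m(1-\gs)\log C+O(C)$, which gives \eqref{eq:poly}.

\section{Proof of Lemma \ref{lem:interval}}
\label{app:interval}
Part (a) holds because $\ell$ slots can serve at most $C\ell$ requests.

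For (b), call a request \emph{due} if its deadline is at most $n$. Let $n-\ell$ be the last slot before $n$ in which every waiting due request is served, with $n-\ell=0$ if there is no such slot. Each of the slots $n-\ell+1,\dots,n$ leaves a due request unserved, so EDF serves $C$ due requests in it. These $C\ell$ requests, and the one that expires in slot $n$, were all predicted after slot $n-\ell$, since otherwise they would have been served by then. Hence $W_\ell(n)>C\ell$. Every window has at least $\Tmin+1$ slots, so $\ell>\Tmin$.

\section{Proof of Theorem \ref{th:random}}
\label{app:random}
The requests counted by $W_\ell(n)$ are those predicted in slot $n-j$ with look-ahead time at most $j$, for $0\leq j<\ell$. Thus $W_\ell(n)$ is Poisson with mean $\lambda G_\ell$. For $\ell>\Tmin$, put
\[
a_\ell\triangleq\ell\,h(\rho\,G_\ell/\ell)\geq\ell\,h(\rho),\qquad a\triangleq\min_{\ell>\Tmin}a_\ell.
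\]
The minimum exists because $a_\ell\to\infty$ as $\ell\to\infty$.

Under EDF, apply Lemma \ref{lem:interval}(b) and then \eqref{eq:tail} with $m=C\ell$. Since $Ca_\ell\geq(C-1)a+\ell h(\rho)$, we obtain
\[
P(\out_n)\leq\sum_{\ell>\Tmin}e^{-Ca_\ell}\leq\frac{e^{-(C-1)a}}{e^{h(\rho)}-1}.
\]
Under linear scaling, $a$ and $\rho$ are constants, so the gain of EDF is at least $a$. Under polynomial scaling, $a\geq(\Tmin+1)h(\rho)$ and $h(\rho)/\log C\to1-\gs$, so it is at least $(\Tmin+1)(1-\gs)$.

For the converse, fix $\ell>\Tmin$, and let $\mu=\lambda G_\ell$ and $M=C\ell+1$. Divide time into blocks of $\ell$ slots. By Lemma \ref{lem:interval}(a), under any policy each block contains an outage with probability at least $e^{-\mu}\mu^M/M!$. Comparing $\sum_{k<M}\log k$ with $\int_1^M\log t\,dt$ shows that $M!\leq eM(M/e)^M$. Therefore
\[
P^*\geq\frac{e^{-\mu}\mu^M}{\ell\,M!}\geq\frac{e^{-Mh(\mu/M)}}{e\,\ell M}.
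\]
Under linear scaling, $Mh(\mu/M)/C\to a_\ell$, and a minimizing $\ell$ gives \eqref{eq:rlin}. Under polynomial scaling, $Mh(\mu/M)/(C\log C)\to\ell(1-\gs)$, and $\ell=\Tmin+1$ gives \eqref{eq:rpoly}.

\section{Proof of Theorem \ref{th:sec}}
\label{app:sec}
Let $S(n)$ count the primary requests as in Lemma \ref{lem:load}, and let $m=C(T+1)$. A secondary outage in slot $n>T$ requires $\lceil S(n)/(T+1)\rceil>C-Q^s(n)$. The right side is an integer, so $S(n)+(T+1)Q^s(n)>m$. By Markov's inequality and independence, this has probability at most
\begin{multline*}
y^{-m}\,E\bigl[y^{S(n)}\bigr]\,E\bigl[y^{(T+1)Q^s(n)}\bigr]\\
=y^{-m}\exp\left(m\gl^p(y-1)+C\gl^s\bigl(y^{T+1}-1\bigr)\right).
\end{multline*}
Taking logarithms and dividing by $-C$ proves the theorem.

\end{document}
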